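\documentclass[11pt,letterpaper]{article}

\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main-result}{Main Result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Optimal Best-Response Dynamics for Subadditive\\Combinatorial Auctions with Item Bidding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider $m$ items that are sold in simultaneous second-price auctions to bidders with subadditive valuations, who take turns in playing best responses. D\"utting and Kesselheim gave a dynamic of this kind that keeps an $\Omega(1/\log m)$ fraction of the optimal welfare at every step after the first round. They also showed that no dynamic without overbidding on the grand bundle keeps more than an $O(\log\log m/\log m)$ fraction.

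We close this gap and determine the leading constant. We give a best-response rule that keeps a $(\frac12-o(1))\log\log m/\log m$ fraction of the optimal welfare at every step after the first round, starting from any bids that satisfy strong no-overbidding. Averaged over time, it obtains a $(1-o(1))\log\log m/\log m$ fraction. The rule never overbids on the grand bundle, and both constants are optimal among all best-response dynamics with this property. It is deterministic, depends only on the bidder's own valuation and the current prices, and runs in polynomial time with value and demand queries.
\end{abstract}


\section{Introduction}

A combinatorial auction divides $m$ items among $n$ bidders who have private values for bundles, with the aim of maximizing the sum of these values. One of the simplest formats is \emph{item bidding}, in which every item is sold in its own second-price auction. Under no-overbidding assumptions, the equilibria of this format have high welfare whenever valuations are subadditive. These equilibria, however, are hard to find, and pure ones need not exist.

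D\"utting and Kesselheim~\cite{DK} showed that welfare guarantees do not depend on reaching an equilibrium. If bidders take turns and play suitable best responses, then welfare is high after a single round and stays high. For subadditive valuations their guarantee is an $\Omega(1/\log m)$ fraction of the optimum, while their impossibility result is $O(\log\log m/\log m)$. To our knowledge, neither bound has been improved since.

In this paper we show that the impossibility result has the right order of magnitude, and we find the exact leading constant. To get past $1/\log m$, bidders have to overbid on some subsets of the items. The difficulty is that such bids can keep valuable bidders out of the market and then be withdrawn. In our dynamic a bidder overbids significantly only if his utility is insensitive to price increases. We show that these bidders, in aggregate, still have high utility at their next turn, and that this pays for the harm their bids have done.


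\subsection{The Setting}

There is a set $N$ of $n\ge 2$ bidders and a set $M$ of $m$ items. Each valuation $v_i\colon 2^M\to\mathbb{R}_{\ge0}$ is monotone, has $v_i(\emptyset)=0$, and is \emph{subadditive}, meaning that $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T\subseteq M$. For a vector $x$ indexed by items we write $x(S)=\sum_{j\in S}x_j$. Logarithms are to base $2$.

Bidder $i$ submits a vector $b_i\in\mathbb{R}^M_{\ge 0}$. Each item goes to a highest bidder, who pays the second-highest bid. Ties are resolved by a fixed priority order for each item; our positive results hold under any tie-breaking. A bidder's utility is his value minus his payment. We write $SW(b)$ for the total value of the allocation under the profile $b$, and $OPT(v)$ for the largest total value of any allocation. The \emph{declared welfare} is $DW(b)=\sum_{j}\max_i b_{i,j}$.

The \emph{prices} that bidder $i$ faces are $p_j=\max_{\ell\ne i}b_{\ell,j}$. The highest utility he can obtain against them is
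\[
u_i^*(p)=\max_{S\subseteq M}\big(v_i(S)-p(S)\big).
\]
A maximizing set is a \emph{demand set}, and a bid that obtains this utility is a \emph{best response}. A demand query returns a demand set for given prices.

A dynamic is a sequence of profiles $b^0,b^1,\dots$ in which one bidder is activated at each step and may replace his bid. It is \emph{round-robin} if bidders are activated in a fixed cyclic order. A bid satisfies \emph{strong no-overbidding} if $b_i(S)\le v_i(S)$ for all $S$. It \emph{does not overbid on the grand bundle} if $b_i(M)\le v_i(M)$. As in the dynamics of~\cite{DK}, the initial profile $b^0$ may be any profile that satisfies strong no-overbidding.


\subsection{Variants of Best-Response Updates}\label{sec:variants}

The analysis in~\cite{DK} compares a bidder's utility with his \emph{declared utility}, which is his total bid on the items he wins minus his payment. An update is $\alpha$-aggressive if its declared utility is at least $\alpha\cdot u_i^*(p)$. A dynamic is $\beta$-safe if declared utility never exceeds $\beta$ times actual utility. The main theorem of~\cite{DK} gives round-robin dynamics with both properties a guarantee of $\alpha/((1+\alpha+\beta)\beta)$ at all steps $t\ge n$. The formula itself cannot be improved, as a reweighting of their example for $\alpha=\beta=1$ shows.

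\begin{example}
Let $0<\alpha\le1\le\beta$. Bidder $1$ values only item $1$, at $\beta$, and bidder $3$ values only item $3$, at $\alpha$. Bidder $2$ is unit-demand with values $1,1,\alpha/\beta$ for items $1,2,3$. Bidder $4$ values nothing and wins all ties. Initially the only positive bid is a bid of $\beta$ by bidder $2$ on item $1$. In the first round he replaces it by a bid of $\alpha$ on item $3$, and the others keep bidding zero. This round is $\beta$-safe and its updates are $\alpha$-aggressive. It ends with welfare $\alpha/\beta$, while the optimum is $1+\alpha+\beta$.
\end{example}

We therefore work with different properties. Consider a bidder $i$ who faces prices $p$, and let $U=u_i^*(p)$. In a \emph{markup update} he picks a demand set $D$, with $D=\emptyset$ if $U=0$, and markups $a_j>0$ for $j\in D$. He then bids $b_{i,j}=p_j+a_j$ on $j\in D$ and zero elsewhere. He wins $D$ and possibly some items of price zero, so this is a best response.

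Our first property says that if the bidder later loses some of these items, then either the remaining ones are valuable or the lost ones carried a large markup.

\begin{definition}\label{def:resilient}
Let $0<\rho\le\eps\le 1/20$. A markup update is \emph{$(\rho,\eps)$-resilient} if $a(D)\le2\eps U$ and
\[
v_i(T)+\eps\cdot a(D\setminus T)\ \ge\ \rho\, U\qquad\text{for all }T\subseteq D.
\]
\end{definition}

A resilient update has $b_i(M)\le p(D)+U=v_i(D)$. So it overbids neither on the grand bundle nor on the set that it wins. The next two properties are alternative ways of limiting the harm done by overbidding on smaller sets.

\begin{definition}\label{def:cautious}
A markup update is \emph{$\eps$-cautious} if $b_i(T)-v_i(T)\le\eps\cdot b_i(T)+2\eps\cdot a(D)$ for all $T\subseteq D$.
\end{definition}

\begin{definition}\label{def:persistent}
Let $L=\lceil\log m\rceil$. A markup update is \emph{persistent} if $b_{i,j}\ge2p_j+U/m^2$ for all $j\in D$ and
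\[
U\ \le\ 2u_i^*(p')+\frac1{4L}\sum_{j\in D}\min\{p'_j,U\}\qquad\text{for all }p'\in\mathbb{R}^M_{\ge0}.
\]
\end{definition}


\subsection{Our Results}

Our first main result is a better dynamic for subadditive valuations. All $o(1)$ terms in this paper depend on $m$ only and vanish as $m\to\infty$.

\begin{main-result}\label{mr:1}
There is a deterministic rule that maps a subadditive valuation and a price vector to a best response that does not overbid on the grand bundle. It runs in polynomial time with value and demand queries. If bidders follow it in round-robin order from any profile that satisfies strong no-overbidding, then at every step $t\ge n$,
\[
SW(b^t)\ \ge\ \Big(\frac12-o(1)\Big)\frac{\log\log m}{\log m}\cdot OPT(v).
\]
The average welfare over the first $T\ge n$ steps is at least $(1-o(1))\big(1-\frac nT\big)\frac{\log\log m}{\log m}\cdot OPT(v)$.
\end{main-result}

Both guarantees were previously $\Omega(1/\log m)$. Our second main result is that both constants are optimal, even for bidders who know all valuations, coordinate, and have unlimited computational power.

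\begin{main-result}\label{mr:2}
There are subadditive instances and initial profiles satisfying strong no-overbidding for which every round-robin best-response dynamic without overbidding on the grand bundle has
\[
SW(b^n)\ \le\ \Big(\frac12+o(1)\Big)\frac{\log\log m}{\log m}\cdot OPT(v).
\]
There are also instances for which every such dynamic has average welfare at most $(1+o(1))\frac{\log\log m}{\log m}\cdot OPT(v)$.
\end{main-result}

The second statement comes from tracking constants in the construction of~\cite{DK}. The factor $\frac12$ in the first is new.

We also examine the role of overbidding. If all bids must satisfy strong no-overbidding, then the best guarantee is $\Theta(1/\log m)$. If overbidding is unrestricted, then deterministic bidders who do not know each other's valuations still cannot beat the order $\log\log m/\log m$. Finally, the improved guarantee carries over to random activation.

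These results are asymptotic. We have not optimized the lower-order terms, and our parameters require $m$ to be very large.


\subsection{Related Work}

The closest work is that of D\"utting and Kesselheim~\cite{DK}, whose results we cite by the numbering of the arXiv version. We adopt their model and their plan of comparing the declared welfare at the two ends of a round. We also use their subspace construction as a gadget in our lower bounds.

The welfare of item bidding at equilibrium was first analyzed by Christodoulou et al.~\cite{CKS}, who also gave a convergent best-response procedure for fractionally subadditive valuations. Constant bounds for subadditive valuations are due to Bhawalkar and Roughgarden~\cite{BR} for pure equilibria and to Feldman et al.~\cite{FFGL} for Bayes-Nash equilibria. Feldman and Shabtai~\cite{FS} study equilibria without underbidding. Hardness results for finding or learning equilibria appear in~\cite{CP,DFK,DS}.

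The logarithmic loss for subadditive valuations has been overcome in other models. For posted prices, Zhang~\cite{Zhang} obtained a factor of $O(\log m/\log\log m)$ and D\"utting et al.~\cite{DKL} a factor of $O(\log\log m)$. Assadi et al.~\cite{AKS} did so for truthful mechanisms, and Correa and Cristi~\cite{CC} proved a constant-factor prophet inequality. In fair division, Feige and Grinberg~\cite{FG} gave a strategy for a budgeted bidding game that secures a $(1-o(1))\log\log m/\log m$ fraction of the anyprice share. None of these results concerns myopic best responses to standing bids.

Several ingredients of our rule have precedents. Finding supporting prices through demand queries at geometrically spaced prices goes back to Dobzinski~\cite{Dob}. Our way of finding a set that tolerates small losses is a deterministic variant of the telescoping argument of~\cite{DKL}, and is related to the ladders of~\cite{FG}. Multiplicative price increases that limit how often an item is demanded are familiar from online auctions~\cite{BGN,KV}. What we add is the division into cautious and persistent updates, and the argument that turns it into a guarantee at every step.


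\section{Achieving Resilient Bids}\label{sec:rule}

In this section we describe the update rule and establish its properties. With $L=\lceil\log m\rceil$, set
\[
\kappa=\lceil\log L\rceil+4,\quad K=2^{\kappa-2},\quad \eps=\frac1{4\kappa},\quad \Lambda=\eps^3L,\quad R=\Big\lceil\frac{\log(m/\eps)}{\log\Lambda}\Big\rceil,\quad \rho=\frac{1-\eps}{R}.
\]
Then $K\ge4L$, $\eps=o(1)$, and $\log\Lambda=(1-o(1))\log\log m$. Hence
\begin{equation}\label{eq:rho}
\rho=(1-o(1))\frac{\log\log m}{\log m}.
\end{equation}
We assume that $m$ is large enough that
\begin{equation}\label{eq:params}
\eps\le\frac1{20},\qquad\Lambda\ge2,\qquad \frac2m\le\eps^4,\qquad \rho\le\frac{\eps^2}{\Lambda}\le\eps^4 .
\end{equation}
For the last chain, note that $\rho\le1/R\le(\log L)/L\le4\kappa/L=\eps^2/\Lambda$.

\begin{proposition}\label{prop:rule}
For every subadditive valuation and every price vector, the rule below gives a $(\rho,\eps)$-resilient update that is $\eps$-cautious or persistent. It can be computed in polynomial time with value and demand queries.
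\end{proposition}


\subsection{Surcharges}

Fix a bidder and drop his index. Let $p$ be the prices and $U=u^*(p)$. If $U=0$ he bids zero, which is resilient and cautious. So assume $U>0$ and let $D$ be any demand set. For $S\subseteq D$ and a vector of \emph{surcharges} $q\in\mathbb{R}^D_{\ge0}$, define
\[
u(S)=v(S)-p(S),\qquad h(q)=\max_{S\subseteq D}\big(u(S)-q(S)\big).
\]
Note that $u(S)\le u(D)=U$ for all $S\subseteq D$, and that $h(q)\ge\max\{0,U-q(D)\}$.

\begin{lemma}\label{lem:surcharge}
If $S$ attains the maximum in $h(q)$, then for all $T\subseteq S$ and $\lambda\ge1$,
\[
u(T)\ \ge\ h(q)-h(\lambda q)+q(S)-\lambda\cdot q(S\setminus T).
\]
In particular, $u(T)\ge q(T)$.
\end{lemma}

\begin{proof}
Subadditivity gives $u(T)\ge u(S)-u(S\setminus T)$. Now use $u(S)=h(q)+q(S)$ and $u(S\setminus T)\le h(\lambda q)+\lambda q(S\setminus T)$. The last claim is the case $\lambda=1$.
\end{proof}

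Taking $q=0$ and $S=D$ gives the standard fact that
\begin{equation}\label{eq:support}
p(T)\le v(T)\qquad\text{for all }T\subseteq D.
\end{equation}


\subsection{The Bid Updates}

The markup on $j\in D$ is $a_j=c_j+f_j$. Here $f_j\in[U/m^2,2U/m^2]$ is chosen in any fixed way, so that $f(D)\le\eps^4U$. The vector $c$ depends on which of three cases applies.

\paragraph{Case 1: Expensive Demand Set}
Suppose $p(D)\ge\eps^2U$. Set $c_j=\eps^3U\cdot p_j/p(D)$ for $j\in D$.

\paragraph{Case 2: Cheap Demand Set, Sensitive Utility}
Suppose $p(D)<\eps^2U$ and there is a $q\ge0$ with
\begin{equation}\label{eq:test}
q(D)\le KU\qquad\text{and}\qquad h(q)\le U/2 .
\end{equation}
We have $h(2^{-\kappa}q)\ge U-2^{-\kappa}KU=3U/4$. So one of the vectors $q'=2^{-s}q$ with $1\le s\le\kappa$ satisfies $h(q')-h(2q')\ge U/(4\kappa)=\eps U$. Let $S$ attain $h(q')$. Lemma~\ref{lem:surcharge} with $T=\emptyset$ and $\lambda=2$ gives $q'(S)\ge\eps U$. Set $c_j=\eps U\cdot q'_j/q'(S)$ for $j\in S$, and $c_j=0$ for $j\in D\setminus S$.

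\paragraph{Case 3: Cheap Demand Set, Insensitive Utility}
Suppose $p(D)<\eps^2U$ and no $q\ge 0$ satisfies~\eqref{eq:test}. Let $q^r$ be the uniform surcharge of $U\Lambda^{-r}$ per item. Then $h(q^0)=0$ and $h(q^R)\ge U-mU\Lambda^{-R}\ge(1-\eps)U$. As $q^{r-1}=\Lambda q^r$, some $r\in\{1,\dots,R\}$ satisfies
\begin{equation}\label{eq:drop}
h(q^r)-h(\Lambda q^r)\ \ge\ \rho\,U .
\end{equation}
Let $S$ attain $h(q^r)$. It is nonempty because $h(q^r)>0$. Set $c_j=p_j+\eps U/|S|$ for $j\in S$, and $c_j=p_j$ for $j\in D\setminus S$.


\subsection{Proof of Proposition~\ref{prop:rule}}

In all three cases $a(D)\le(\eps+\eps^2+\eps^4)U\le2\eps U$. To check the remaining conditions, fix $T\subseteq D$.

In Case 1 we have $c_j\le\eps p_j$, so $c(T)\le v(T)$ by~\eqref{eq:support}. The update is resilient because
\[
v(T)+\eps\, a(D\setminus T)\ \ge\ \eps\, c(D)=\eps^4U\ \ge\ \rho U.
\]
It is cautious because, by~\eqref{eq:support} and $a(D)\ge\eps^3U$,
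\[
b(T)-v(T)\ \le\ a(T)\ \le\ \eps\, p(T)+\eps^4U\ \le\ \eps\, b(T)+\eps\, a(D).
\]

In Case 2, Lemma~\ref{lem:surcharge} and monotonicity give $c(T)\le q'(T\cap S)\le u(T\cap S)\le v(T)$. The update is resilient because $v(T)+\eps\, a(D\setminus T)\ge\eps\, c(D)=\eps^2U\ge\rho U$. It is cautious because $a(D)\ge\eps U$ and so
\[
b(T)-v(T)\ \le\ p(D)+f(D)\ \le\ 2\eps^2U\ \le\ 2\eps\, a(D).
\]

In Case 3, first suppose $|S\setminus T|\ge|S|/\Lambda$. Then $\eps\, a(D\setminus T)\ge\eps^2U/\Lambda\ge\rho U$. Otherwise $\Lambda q^r(S\setminus T)\le q^r(S)$, and Lemma~\ref{lem:surcharge} with $\lambda=\Lambda$ together with~\eqref{eq:drop} gives $v(T)\ge u(T\cap S)\ge\rho U$. So the update is resilient.

We show that it is also persistent. By construction $b_j\ge2p_j+U/m^2$ on $D$. Given prices $p'$, let $q_j=\min\{p'_j,U\}$ for $j\in D$. If $q(D)>KU$, then $U\le q(D)/(4L)$ and we are done. Otherwise, as~\eqref{eq:test} fails, some $S'\subseteq D$ has $u(S')-q(S')>U/2$. Since $u(S')\le U$, no item of $S'$ has $q_j=U$. Therefore $p'(S')=q(S')$ and
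\[
u^*(p')\ \ge\ v(S')-p'(S')\ \ge\ u(S')-q(S')\ >\ U/2 .
\]

It remains to bound the running time. One demand query and one value query yield $h(q)$ and a maximizing set: use prices $p+q$ on $D$ and prices above $v(M)$ elsewhere. Condition~\eqref{eq:test} is the linear system
\[
q\ge0,\qquad q(D)\le KU,\qquad q(S)\ge u(S)-U/2\quad\text{for all }S\subseteq D.
\]
Evaluating $h$ is a separation oracle for it. So the ellipsoid method~\cite{GLS} finds a solution, or reports that there is none, in time polynomial in $m$ and the encoding length of values and prices. The rest of the rule needs $O(\kappa+R)$ evaluations of $h$. \qed

\medskip

The freedom in $f_j$ keeps numbers short over many steps. The bidder can use it to make each bid a multiple of the largest power of two not exceeding $U/m^2$. If values and initial bids are integers, then bids need only $O(t\log m)$ fractional bits after $t$ steps.


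\section{Welfare Guarantees}\label{sec:upper}

We now prove two theorems that, together with Proposition~\ref{prop:rule} and~\eqref{eq:rho}, imply Main Result~\ref{mr:1}. They hold for all $0<\rho\le\eps\le1/20$. Throughout the section, $b^0$ satisfies strong no-overbidding.

\begin{theorem}\label{thm:pointwise}
Consider a round-robin dynamic in which every update is $(\rho,\eps)$-resilient and, in addition, $\eps$-cautious or persistent. Then at every step $t\ge n$,
\[
SW(b^t)\ \ge\ \frac{\rho}{2+25\eps}\cdot OPT(v).
\]
\end{theorem}

For the average welfare, resilience alone is enough, and the factor of two disappears.

\begin{theorem}\label{thm:average}
Consider a round-robin dynamic in which every update is $(\rho,\eps)$-resilient. Then for every $T\ge n$,
\[
\frac1T\sum_{t=1}^TSW(b^t)\ \ge\ \frac{\rho}{1+9\eps}\Big(1-\frac nT\Big)\cdot OPT(v).
\]
\end{theorem}


\subsection{Proof of Theorem~\ref{thm:pointwise}}

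Fix a step $t$, and let $N^t$ be the set of bidders who have been activated by then. For $i\in N^t$, let $p_i$, $U_i$, $D_i$, and $a_i$ be the prices, utility, demand set, and markups of his most recent update. The central quantity is
\[
Z^t=\sum_{i\in N^t}U_i .
\]
Lemma~\ref{lem:snapshot} shows that welfare is at least about $\rho Z^t$. Lemma~\ref{lem:opt} bounds the optimum by $Z^t$ plus the declared welfare at steps $t-n$ and $t$. The main work, in Lemmas~\ref{lem:persistent} and~\ref{lem:old}, is to show that the declared welfare at step $t-n$ is not much larger than $Z^t+DW(b^t)$.

\begin{lemma}\label{lem:snapshot}
Suppose all updates are $(\rho,\eps)$-resilient. For every activation order and every $t\ge0$:
\begin{enumerate}
\item[(a)] Each item $j\in\bigcup_iD_i$ has a unique highest bidder in $b^t$. He is the most recently activated bidder $i$ with $j\in D_i$.
\item[(b)] $\sum_{i\in N^t}a_i(D_i)\le DW(b^t)$.
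\item[(c)] $Z^t\le(1+\eps)\cdot SW(b^t)/\rho$.
\item[(d)] $DW(b^t)\le4\eps\cdot SW(b^t)/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j\in\bigcup_iD_i$. Let $i_1,\dots,i_s$ be the bidders with $j\in D_i$, in the order of their most recent updates. Any other positive bid on $j$ in $b^t$ is an initial bid that has never been replaced. So all positive bids competing with that of $i_s$ were in place when $i_s$ updated, and he strictly exceeded them. This proves~(a).

Likewise, the bid of $i_r$ was in place when $i_{r+1}$ updated, so $p_{i_{r+1},j}\ge p_{i_r,j}+a_{i_r,j}$. Hence
\[
\sum_{r<s}a_{i_r,j}\le p_{i_s,j}\qquad\text{and}\qquad\sum_{r\le s}a_{i_r,j}\le b^t_{i_s,j}.
\]
Summing the second inequality over the items gives~(b).

Let $T_i$ be the set of items of $D_i$ that $i$ wins in $b^t$. Summing the first inequality over the items and using~\eqref{eq:support} gives
\[
\sum_{i\in N^t}a_i(D_i\setminus T_i)\ \le\ \sum_{i\in N^t}p_i(T_i)\ \le\ \sum_{i\in N^t}v_i(T_i)\ \le\ SW(b^t).
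\]
By resilience, $\rho Z^t\le\sum_{i\in N^t}\big(v_i(T_i)+\eps\, a_i(D_i\setminus T_i)\big)\le(1+\eps)SW(b^t)$, which is~(c).

The winning bids of a bidder $i\in N^t$ add up to $p_i(T_i)+a_i(T_i)\le v_i(T_i)+2\eps U_i$. Those of any other bidder add up to at most his value, by strong no-overbidding. So $DW(b^t)\le SW(b^t)+2\eps Z^t$. Now (d) follows from~(c) and $\rho\le\eps$.
\end{proof}

The proof also shows that no bidder ever has negative utility, as $i\in N^t$ pays at most $p_i(T_i)\le v_i(T_i)$.

From now on activation is round-robin and $t\ge n$. Every bidder updates exactly once in steps $t-n+1,\dots,t$. So every bid that is in place during these steps belongs to $b^{t-n}$ or to $b^t$. Let $P_j$ be the highest bid on $j$ in these two profiles. Then
\begin{equation}\label{eq:P}
p_{i,j}\le P_j\quad\text{for all }i\text{ and }j,\qquad\qquad P(M)\le DW(b^{t-n})+DW(b^t).
\end{equation}
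The next lemma is the counterpart of~\cite[Lemma~3.4]{DK}.

\begin{lemma}\label{lem:opt}
$OPT(v)\le Z^t+DW(b^{t-n})+DW(b^t)$.
\end{lemma}

\begin{proof}
Let $S_1^*,\dots,S_n^*$ be an optimal allocation. Then $U_i\ge v_i(S_i^*)-P(S_i^*)$. Sum over the bidders and use~\eqref{eq:P}.
\end{proof}

We mark quantities from the preceding round with a bar. Thus $\bar b_i=b_i^{t-n}$, and for $i\in N^{t-n}$ the update that produced this bid has utility $\bar U_i$, demand set $\bar D_i$, and markups $\bar a_i$. Let $H\subseteq N^{t-n}$ be the set of bidders for whom this update was persistent.

\begin{lemma}\label{lem:persistent}
$\sum_{i\in H}\bar U_i\le2Z^t+DW(b^{t-n})+DW(b^t)$.
\end{lemma}

\begin{proof}
For each $i\in H$, apply Definition~\ref{def:persistent} with $p'=p_i$. Summing and using~\eqref{eq:P}, we get
\begin{equation}\label{eq:persist-sum}
\sum_{i\in H}\bar U_i\ \le\ 2Z^t+\frac1{4L}\sum_{j\in M}\ \sum_{i\in H:\,j\in\bar D_i}\min\{P_j,\bar U_i\}.
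\end{equation}

Fix an item $j$. List the bidders in the inner sum as $i_0,i_1,\dots$, starting with the one whose bid $\bar b_i$ was placed last and going back in time. The bid of $i_{d+1}$ was in place when $i_d$ updated, and $i_d$ bid at least twice the price. Hence $\bar b_{i_d,j}\le2^{-d}P_j$. As $\bar b_{i_d,j}\ge\bar U_{i_d}/m^2$, this gives $\bar U_{i_d}\le2^{2L-d}P_j$. So the inner sum is at most
\[
P_j\sum_{d\ge0}\min\{1,2^{2L-d}\}=(2L+2)P_j\le4LP_j .
\]
The last term of~\eqref{eq:persist-sum} is therefore at most $P(M)$, and the claim follows from~\eqref{eq:P}.
\end{proof}

\begin{lemma}\label{lem:old}
Under the assumptions of Theorem~\ref{thm:pointwise},
\[
(1-5\eps)\cdot DW(b^{t-n})\ \le\ (1+4\eps)\cdot Z^t+(1+2\eps)\cdot DW(b^t).
\]
\end{lemma}

\begin{proof}
As in~\cite[Lemma~3.5]{DK}, we follow the declared welfare through the round. Let $W_i=\{j:\bar b_{i,j}>p_{i,j}\}$. Just before bidder $i$ updates, the declared welfare equals $p_i(M)+\bar b_i(W_i)-p_i(W_i)$. Just afterwards it is at least $p_i(M)$. Since $U_i\ge v_i(W_i)-p_i(W_i)$, it drops by at most $U_i+e_i$, where $e_i=\bar b_i(W_i)-v_i(W_i)$. Summing over the round gives
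\begin{equation}\label{eq:telescope}
DW(b^{t-n})\ \le\ DW(b^t)+Z^t+\sum_{i\in N}e_i .
\end{equation}

If $i\notin N^{t-n}$, then $\bar b_i$ is an initial bid and $e_i\le0$. For all other bidders $W_i\subseteq\bar D_i$, because $\bar b_i$ vanishes outside $\bar D_i$.

If $i\in H$, then~\eqref{eq:support} gives $e_i\le\bar a_i(W_i)\le2\eps\bar U_i$. By Lemma~\ref{lem:persistent},
\begin{equation}\label{eq:H}
\sum_{i\in H}e_i\ \le\ 4\eps Z^t+2\eps\, DW(b^{t-n})+2\eps\, DW(b^t).
\end{equation}

If $i\in N^{t-n}\setminus H$, then his update was cautious, so $e_i\le\eps\,\bar b_i(W_i)+2\eps\,\bar a_i(\bar D_i)$. We claim that $i$ wins every $j\in W_i$ in $b^{t-n}$. If not, then by Lemma~\ref{lem:snapshot}(a) some bidder $\ell$ placed a bid $\bar b_{\ell,j}>\bar b_{i,j}$ after $i$ placed $\bar b_i$. Under round-robin activation $i$ moves again before $\ell$ does. So $p_{i,j}\ge\bar b_{\ell,j}$, which contradicts $j\in W_i$. The claim and Lemma~\ref{lem:snapshot}(b), applied at step $t-n$, give
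\begin{equation}\label{eq:notH}
\sum_{i\in N^{t-n}\setminus H}e_i\ \le\ \eps\, DW(b^{t-n})+2\eps\, DW(b^{t-n}).
\end{equation}
Substituting~\eqref{eq:H} and~\eqref{eq:notH} into~\eqref{eq:telescope} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Let $Y=SW(b^t)/\rho$. Lemma~\ref{lem:snapshot} gives $Z^t\le(1+\eps)Y$ and $DW(b^t)\le4\eps Y$. By Lemma~\ref{lem:old} and $\eps\le1/20$,
\[
DW(b^{t-n})\ \le\ \frac{1+9\eps+12\eps^2}{1-5\eps}\,Y\ \le\ \frac{1+10\eps}{1-5\eps}\,Y\ \le\ (1+20\eps)Y .
\]
Lemma~\ref{lem:opt} now yields $OPT(v)\le(2+25\eps)Y$.
\end{proof}


\subsection{Proof of Theorem~\ref{thm:average}}

For the average we can charge the declared welfare at step $t-n$ to the actual welfare at that same step.

\begin{proof}[Proof of Theorem~\ref{thm:average}]
By Lemma~\ref{lem:opt} and parts (c) and (d) of Lemma~\ref{lem:snapshot}, every $t\ge n$ satisfies
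\[
\rho\cdot OPT(v)\ \le\ (1+5\eps)\,SW(b^t)+4\eps\, SW(b^{t-n}).
\]
Summing over $t=n+1,\dots,T$ gives $(T-n)\,\rho\cdot OPT(v)\le(1+9\eps)\sum_{t=1}^TSW(b^t)$.
\end{proof}


\section{Matching Lower Bounds}\label{sec:lower}

The following two theorems make up Main Result~\ref{mr:2}.

\begin{theorem}\label{thm:lower}
For every $k\ge3$ there are a subadditive instance with $n=2k+1$ bidders and $m=k2^k+1$ items, and an initial profile satisfying strong no-overbidding, such that every round-robin best-response dynamic without overbidding on the grand bundle has
\[
SW(b^n)\ \le\ \frac{\lceil\log(k+1)\rceil+8}{2k-1}\cdot OPT(v).
\]
\end{theorem}

\begin{theorem}[implicit in~\cite{DK}]\label{thm:lower-average}
For every $k\ge3$ there is a subadditive instance with $n=k$ bidders and $m=2^k-1$ items such that every round-robin best-response dynamic without overbidding on the grand bundle has, for all $T\ge n$,
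\[
\frac1T\sum_{t=1}^TSW(b^t)\ \le\ \frac{\log k+O(1)}{k}\cdot OPT(v).
\]
\end{theorem}

In both theorems $k=(1+o(1))\log m$. Other values of $m$ are covered by adding items that are worthless to everybody.


\subsection{The Subspace Gadget and Proof of Theorem~\ref{thm:lower-average}}

We first restate the construction of~\cite[Section~4]{DK} in the form that we need. The items are $E=\mathbb{F}_2^k\setminus\{0\}$. For $y\in E$ let $C_y=\{x\in E:x\cdot y=1\}$. Let $g(S)$ be the least number of sets $C_y$ that cover $S$.

Let $r=\lceil\log(k+1)\rceil<k$. Define $w(S)=4$ if $S$ contains all nonzero vectors of some subspace of codimension $r$, and $w(S)=2$ for all other nonempty sets $S$. Both $g$ and $w$ are monotone and subadditive.

\begin{lemma}\label{lem:gadget}
The gadget has the following properties.
\begin{enumerate}
\item[(a)] $g(E)=k$, and $g(E\setminus X)\le d$ for every subspace $X$ of codimension $d$.
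\item[(b)] For all $p\in\mathbb{R}^E_{\ge0}$ and $0\le d\le k$, some subspace $X$ of codimension $d$ has $p(X\cap E)\le2^{-d}p(E)$.
\item[(c)] If $p(E)\le k+1$, then every demand set $S$ of $w$ at prices $p$ has $g(E\setminus S)\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $C_{y_1},\dots,C_{y_d}$ cover exactly the vectors outside the subspace $\{x:x\cdot y_1=\dots=x\cdot y_d=0\}$. This subspace contains a nonzero vector if $d<k$, and every subspace of codimension $d$ has this form. This proves~(a).

A uniformly random subspace of codimension $d$ contains a given nonzero vector with probability $(2^{k-d}-1)/(2^k-1)\le2^{-d}$. This proves~(b).

For (c), part~(b) provides a set of value $4$ and price at most $1$. So every demand set has utility at least $3$, and hence value $4$. Now apply~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-average}]
Bidder $1$ has valuation $g$ and bidder $2$ has valuation $w$, so $OPT(v)\ge k$. The other bidders value nothing and therefore always bid zero. The bids of bidder $1$ add up to at most $k$. By Lemma~\ref{lem:gadget}(c), welfare is at most $r+4$ from each update of bidder $2$ until the next update of bidder $1$. There are $\lceil T/n\rceil\le2T/k$ remaining steps, and at each of them welfare is at most $k+4$.
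\end{proof}


\subsection{Proof of Theorem~\ref{thm:lower}}

We use $k$ copies of the gadget. The bidder with valuation $g$ in each copy starts out blocking another bidder of almost the same value, and then abandons the item in question. The blocked bidder could prepare for this by placing a high losing bid. To prevent that, we add one shared item that ties up nearly all that he is allowed to bid.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The items are $z,x_1,\dots,x_k$ and disjoint copies $E_1,\dots,E_k$ of $E$. The bidders, in order of activation, are $A_1,\dots,A_k,B_1,\dots,B_k,F$. Their valuations are
\begin{align*}
v_{A_c}(S)&=\max\big\{(k-1)\ind{x_c\in S},\ (k+c/k)\ind{z\in S}\big\},\\
v_{B_c}(S)&=\max\big\{(k-1)\ind{x_c\in S},\ g(S\cap E_c)\big\},\\
v_F(S)&=k\cdot\ind{z\in S}+\sum_{c=1}^k\big(2\cdot\ind{x_c\in S}+w(S\cap E_c)\big).
\end{align*}
These are maxima and sums of subadditive functions, and so are subadditive. Giving $x_c$ to $A_c$ and $E_c$ to $B_c$ shows that $OPT(v)\ge k(2k-1)$.

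Initially $B_c$ bids $k-1$ on $x_c$. Bidder $F$ bids $k$ on $z$, $1$ on each $x_c$, and $\delta=2^{-k-1}$ on each item of each $E_c$. All other bids are zero. This profile satisfies strong no-overbidding.

Until $F$ moves, the active bidder faces a positive price on every item. A best response therefore never wins an item whose removal leaves his value unchanged. In particular, among these bidders only $B_c$ can bid above the current price on an item of $E_c$.

We go through the first round. Bidder $A_c$ faces a price of at least $k-1$ on $x_c$, so no set without $z$ has positive utility. The price of $z$ is at least $k$. It is at most $k+(c-1)/k$, because earlier bidders do not overbid on the grand bundle. So $A_c$ must win $z$, and bids at least $k$ on it. As $v_{A_c}(M)\le k+1$, he bids at most $1$ on $x_c$.

Bidder $B_c$ faces a total price below $1/2$ on $E_c$, so he can obtain utility above $k-1/2$. The set $S$ that he wins must then have $g(S\cap E_c)=k$. Item $x_c$ adds no value to such a set, so he does not win $x_c$ at his turn.

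Bidder $F$ faces a price of at most $\max\{\delta,b_{B_c,j}\}$ on each $j\in E_c$, and thus at most $k+1/2$ on $E_c$ in total. His valuation is a sum over disjoint groups of items, so he wins a demand set within each group. By Lemma~\ref{lem:gadget}(c), the items of $E_c$ that remain are worth at most $r$ to $B_c$.

Next we show that neither $A_c$ nor $B_c$ wins $x_c$ in $b^n$. If $F$ faces a price of at most $1$ on $x_c$, then he wins it himself. Otherwise the highest bid on $x_c$ in $b^n$ exceeds $1$, which rules out $A_c$. Suppose $B_c$ wins it. Then his bid exceeds $1$ and beats the bids of all bidders who moved before him. At his turn those bids were already in place, and the bidders after him had bids of at most $1$ on $x_c$. So he would have won $x_c$ at his turn, a contradiction.

Item $z$ contributes at most $k+1$ to the welfare. For each $c$, the items in $E_c\cup\{x_c\}$ contribute at most $r+6$. Hence $SW(b^n)\le k+1+k(r+6)\le k(r+8)$.
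\end{proof}


\subsection{Stronger and Weaker Restrictions on Overbidding}

The next proposition shows that some overbidding on subsets is necessary for our result. It also shows that more overbidding cannot improve its order of magnitude for deterministic bidders who know only their own valuations.

\begin{proposition}
Let $n=2$, $m=2^k-1$, and $b^0=0$.
\begin{enumerate}
\item[(a)] There is a subadditive instance on which every best-response dynamic with strong no-overbidding has $SW(b^t)\le\frac6k\cdot OPT(v)$ after each update of bidder $2$.
\item[(b)] Consider any deterministic round-robin best-response dynamic in which the first bid of bidder $1$ does not depend on $v_2$. Even if overbidding is unrestricted, there is a subadditive instance with $SW(b^2)\le\frac{\log k+4}{k}\cdot OPT(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts the items are $E$ and $v_1=g$, so $OPT(v)\ge k$.

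For (a), let bidder $2$ value $E$ at $6$ and all other nonempty sets at $3$. Strong no-overbidding gives $b_1(C_y)\le1$ for each of the $2^k-1$ sets $C_y$. Every item lies in $2^{k-1}$ of them, so $b_1(E)<2$. Hence $E$ is the only demand set of bidder $2$.

For (b), let $p$ be the first bid of bidder $1$. Let $Q=\max\{k,p(E)/2\}$ and $d=\min\{k,\lceil\log(2Q)\rceil\}$. Some subspace $X$ of codimension $d$ has $p(X\cap E)\le1$. This is trivial if $d=k$, and follows from Lemma~\ref{lem:gadget}(b) otherwise. Let $v_2$ be additive, with value $p_j+2^{-k}$ for $j\in X\cap E$ and $p_j/2$ for all other items. Then $OPT(v)\ge Q$. Bidder $2$ wins all of $X\cap E$ and no other item of positive value to him. So $SW(b^2)\le d+2\le\log Q+4$. The claim follows because $(\log Q+4)/Q$ is decreasing for $Q\ge 1$.
\end{proof}


\section{Beyond Round-Robin Activation}

Lemma~\ref{lem:snapshot} holds for every activation order. We combine it with the argument of~\cite[Section~5.1]{DK} to handle random activation.

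\begin{theorem}
Suppose $b^0$ satisfies strong no-overbidding, and at each step an independent, uniformly random bidder updates by the rule of Section~\ref{sec:rule}. Then for every $T$,
\[
\Ex{SW(b^T)}\ \ge\ \big(1-e^{-T/n}-o(1)\big)\frac{\log\log m}{\log m}\cdot OPT(v).
\]
\end{theorem}

\begin{proof}
Let $\tau=\frac14\log(1/\eps)$ and $s=\min\{T,\lfloor\tau n\rfloor\}$. Let $P_j$ be the highest bid on $j$ in any of the profiles $b^{T-s},\dots,b^T$.

Fix $x>0$. Consider the first of these profiles, if any, in which some bidder bids at least $x$ on $j$, and fix one such bidder. Given the history up to then, he is not activated again by step $T$ with probability at least $(1-1/n)^s\ge4^{-\tau}=\sqrt\eps$. So the probability that $\max_ib^T_{i,j}\ge x$ is at least $\sqrt\eps$ times the probability that $P_j\ge x$. Integrating over $x$ and summing over the items gives $\Ex{P(M)}\le\Ex{DW(b^T)}/\sqrt\eps$.

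Let $S_1^*,\dots,S_n^*$ be an optimal allocation. Bidder $i$ is activated during the last $s$ steps with probability at least $1-e^{-s/n}$. In that event his most recent update has $U_i\ge v_i(S_i^*)-P(S_i^*)$. With Lemma~\ref{lem:snapshot} we obtain
\[
(1-e^{-s/n})\cdot OPT(v)\ \le\ \Ex{Z^T}+\Ex{P(M)}\ \le\ \frac{1+\eps+4\sqrt\eps}{\rho}\cdot\Ex{SW(b^T)}.
\]
Finally, $e^{-s/n}\le e^{-T/n}+e^{1-\tau}=e^{-T/n}+o(1)$, and the claim follows from~\eqref{eq:rho}.
\end{proof}


\section{Concluding Remarks and Outlook}

We have determined, up to a factor of $1+o(1)$, the pointwise and the average welfare that round-robin best responses can guarantee for subadditive bidders who do not overbid on the grand bundle. The instance behind the constant $\frac12$ relies on its initial bids. If all bids start at zero, our results place the optimal pointwise constant between $\frac12$ and $1$, and we do not know its value. It would also be interesting to find a rule that avoids the linear system~\eqref{eq:test} and improves on the logarithmic guarantee already for moderate $m$.


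\end{document}
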